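\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\mS}{\mathcal S}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mP}{\mathcal P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\Another}{\textsc{Another MCS}}
\newcommand{\Enum}{\textsc{MCS Enumeration}}
\newcommand{\Assess}{\textsc{MCS Assessment}}
\newcommand{\Count}{\textsc{MCS Counting}}
\newcommand{\Index}{\textsc{MCS Indexing}}

\title{Maximal Common Subsequence Enumeration:\\ Hard on Two Letters, Tractable on Few Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

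\begin{document}
\maketitle

\begin{abstract}
The maximal common subsequences (MCSs) of a set of strings summarize all the sequential patterns that the strings share. Buzzega, Conte, Kobayashi, Kurita and Punzi (PODS 2025) proved that it is NP-complete to decide whether a given list of MCSs misses one, so that MCSs cannot be enumerated in output-polynomial time unless $\mathrm P=\mathrm{NP}$. Their proof needs an unbounded alphabet and a list of unbounded length.

We show that the problem is NP-complete for \emph{binary} strings and a list with \emph{one} element. Neither restriction can be tightened. We then show that the problem is fixed-parameter tractable in the number $k$ of strings, for all alphabets and all lists. Consequently, the first $j$ MCSs can be output in time $2^{O(k\log k)}$ times a polynomial in $j$ and the input size, whereas the earlier algorithm for strings of length $n$ has delay $O(kn^{2k+1})$. Under the Exponential Time Hypothesis, the dependence on $k$ cannot be lowered to $2^{o(k)}$. Finally, counting MCSs takes polynomial time for each fixed $k$, but is W[1]-hard with parameter $k$.
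\end{abstract}

\section{Introduction}

A basic task in mining sequential data is to describe the patterns that occur in every record of a collection. When the records are strings and the patterns are subsequences, it suffices to list the \emph{maximal common subsequences} (MCSs), the common subsequences into which no character can be inserted. There can be exponentially many, so an enumeration algorithm is judged by its running time in terms of both input and output. It is \emph{output-polynomial} if this time is polynomial in their total size.

The case of two strings is well understood. One MCS can be found in near-linear time~\cite{Sakai}, all of them can be listed with polynomial delay~\cite{CGPU22}, and they can be stored in a graph of polynomial size~\cite{CGPU23,HS}. Hirota and Sakai~\cite{HS} asked whether efficient enumeration is possible for any number of strings. Buzzega, Conte, Kobayashi, Kurita and Punzi~\cite{BCKKP} showed that it is not, unless $\mathrm P=\mathrm{NP}$. In this paper we locate the source of that hardness. It is neither the size of the alphabet nor the number of solutions, but the number of strings.

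\subsection{Earlier work on enumeration, counting, assessment, and indexing}

The main theorem of~\cite{BCKKP} states that deciding whether a list of MCSs is incomplete is NP-complete. For a 3-CNF formula with $v$ variables, its reduction uses $2v$ characters and a list of $v$ MCSs.

For binary strings, the same paper gives a reduction from the enumeration of maximal independent sets in hypergraphs. Kobayashi, Kurita and Wasa~\cite{KKW} recently proved that this hypergraph problem has no output-polynomial algorithm under the Exponential Time Hypothesis (ETH). Together, these results exclude an output-polynomial algorithm for binary strings under ETH, which is the strongest earlier result we know. This route cannot give more than a quasi-polynomial lower bound, because the hypergraph problem is solvable in output-quasi-polynomial time~\cite{FK}.

On the positive side, \cite{BCKKP} enumerates the MCSs of $k$ strings of length at most $n$ with delay $O(kn^{2k+1})$. It leaves counting and indexing open for constant $k>2$.

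\subsection{Problem definitions and results}

Throughout, $\mS$ is a set of $k$ strings of maximum length $n$ and total length $\|\mS\|$. We use the problem names of~\cite{BCKKP}. \Enum{} asks for all MCSs of $\mS$, \Count{} for their number, and \Assess{} whether this number exceeds a given $z$. \Index{} asks for a data structure, built in polynomial time, that supports output-polynomial enumeration and polynomial-time membership tests. The central problem is the following.

\begin{problem}[\Another]
The input is a set $\mS$ of strings and a set $\mZ$ of MCSs of $\mS$. Decide whether some MCS of $\mS$ lies outside $\mZ$.
\end{problem}

We write $N$ for the size of the instance $(\mS,\mZ)$. Our first result is proved in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
\Another{} is NP-complete, even if the alphabet is binary, $\mZ=\{Z\}$, and every input string is obtained from $Z$ by doubling at most three characters. Under ETH, these instances cannot be solved in time $2^{o(n+k)}$.
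\end{theorem}

The alphabet size and the list size are both optimal. Unary strings have exactly one MCS, and for $\mZ=\emptyset$ the answer is always yes. The theorem says that uniqueness of the MCS is coNP-complete, and so it excludes much more than output-polynomial time.

\begin{corollary}\label{cor:enum}
Assume $\mathrm P\ne\mathrm{NP}$, and let $M$ denote the number of MCSs. There is no function $g$ for which \Enum{} on binary strings can be solved in time $g(M)\cdot\|\mS\|^{O(1)}$. Moreover, \Index{} cannot be solved on binary strings.
\end{corollary}

\begin{corollary}\label{cor:gap}
It is NP-hard to distinguish sets of binary strings with exactly one MCS from those with more than $2^{n/4}$ MCSs. Hence, on binary strings, \Assess{} is NP-hard for every fixed $z\ge1$, and \Count{} is NP-hard to approximate within a factor $2^{n/8}$.
\end{corollary}

What remains is the number of strings. Finding a \emph{longest} common subsequence is W[1]-hard with parameter $k$~\cite{BDFW}, which suggests that the exponent of $n$ must grow with $k$ for MCSs too. Our second result, proved in Section~\ref{sec:fpt}, shows that it need not.

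\begin{theorem}\label{thm:fpt}
Over any alphabet, \Another{} can be solved in time $2^{O(k\log k)}N^{O(1)}$, and a new MCS can be found in the same time if there is one. For every fixed bound on $|\mZ|$, time $4^kN^{O(1)}$ suffices.
\end{theorem}

\begin{corollary}\label{cor:inc}
\Enum{} has an algorithm that, for every $j$, outputs $j$ distinct MCSs, or outputs all MCSs and halts, within time $2^{O(k\log k)}(\|\mS\|+j)^{O(1)}$.
\end{corollary}

In particular, enumeration is output-polynomial for $k=O(\log\|\mS\|/\log\log\|\mS\|)$, not just for constant $k$. For lists of bounded size, Theorems~\ref{thm:hard} and~\ref{thm:fpt} show that the optimal dependence on $k$ is $2^{\Theta(k)}$ under ETH. For general lists, a factor $\log k$ in the exponent separates our two bounds.

Two shorter results complete the picture. Recall that a string is \emph{frequent} in a database, for a given threshold, if at least that many strings of the database contain it as a subsequence.

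\begin{theorem}\label{thm:index}
\Count{} and \Index{} can be solved in time $(n+1)^{2k}\|\mS\|^{O(1)}$, which is polynomial for every fixed $k$.
\end{theorem}

\begin{theorem}\label{thm:w1}
Unless $\mathrm{FPT}=\mathrm W[1]$, there is no computable function $f$ such that
\begin{enumerate}
\item[(a)] \Count{} can be solved in time $f(k)\|\mS\|^{O(1)}$, or
\item[(b)] the maximal frequent subsequences of $k$ strings can be enumerated in time $f(k)$ times a polynomial in the input and output size.
\end{enumerate}
\end{theorem}

Thus Corollary~\ref{cor:inc} extends neither to counting nor to general frequency thresholds. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{r|c|c|c|c}
 & \multicolumn{2}{c|}{Binary alphabet} & \multicolumn{2}{c}{Parameter $k$}\\
Problem & Earlier & This paper & Earlier & This paper\\\hline
\Another & ETH-hard & NP-complete, $|\mZ|=1$ & XP & FPT\\
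\textsc{Assessment} & ETH-hard & NP-hard, $z=1$ & XP & FPT\\
\textsc{Counting} & \#P-complete & inapproximable & open & XP, W[1]-hard\\
\textsc{Enumeration} & ETH-hard & NP-hard & XP delay & incremental FPT\\
\textsc{Indexing} & ETH-hard & NP-hard & open & XP
\end{tabular}
\caption{Earlier entries are from~\cite{BCKKP}. ``ETH-hard'' means that combining~\cite{BCKKP} with~\cite{KKW} excludes a polynomial algorithm (output-polynomial, for enumeration) under ETH. For assessment, $z$ is polynomially bounded.}
\label{tab}
\end{table}

\subsection{Origin of the techniques}

Encoding a set by lengthening runs of an alternating string goes back to Blin et al.~\cite{Blin}, and the binary reduction of~\cite{BCKKP} does so with runs of zeros. We lengthen runs of both characters. Two adjacent runs then exclude one another, which gives us negation.

The algorithm for Theorem~\ref{thm:fpt} follows the scheme of representative families~\cite{Monien,FLPS}: it grows partial solutions and keeps only a few at each step. The rule for choosing them is specific to subsequences, and uses the heavy and light edges of Sleator and Tarjan~\cite{ST}. Theorem~\ref{thm:index} is a direct extension to $k$ strings of the graph of Hirota and Sakai~\cite{HS}, which rests on Sakai's test for maximality~\cite{Sakai}.

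\section{Preliminaries}

We write $X\preceq Y$ if $X$ is a subsequence of $Y$, $X[p,q]$ for the substring from position $p$ to position $q$, and $\varepsilon$ for the empty string. Let $[\ell]=\{1,\dots,\ell\}$. Logarithms are in base two, and tuples are compared coordinatewise.

Let $\mS=\{S_1,\dots,S_k\}$, and let $\Sigma$ be the set of characters occurring in it. A string is \emph{common} if it is a subsequence of every $S_i$. An \emph{insertion} of $X$ is a string obtained from $X$ by inserting one character. A common string is an MCS exactly when none of its insertions is common. Hence we can test maximality, and extend a common string to an MCS, in polynomial time. In particular, \Another{} is in NP.

Let $\nx_i(p,c)$ be the first position after $p$ at which $S_i$ has the character $c$, or $\infty$ if there is none. For a string $P$, let $\lambda_i(P)$ be the length of the shortest prefix of $S_i$ that contains $P$, or $\infty$ if $P\not\preceq S_i$. Thus $\lambda_i(Pc)=\nx_i(\lambda_i(P),c)$. For a common string $Q$, let $\rho_i(Q)$ be the largest $p\le|S_i|$ with $Q\preceq S_i[p+1,|S_i|]$. These numbers form $k$-tuples $\lambda(P)$ and $\rho(Q)$.

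We say that $P$ \emph{fits} a tuple $b\in\mathbb N^k$ if $\lambda(P)\le b$. If $P$ fits $b$, so do its subsequences. For common $Q$, the string $PQ$ is common if and only if $P$ fits $\rho(Q)$. We also use the following fact.

\begin{observation}\label{obs:gap}
If $p\le q<\nx_i(p,c)$, then $\nx_i(p,c)=\nx_i(q,c)$.
\end{observation}

By the sparsification lemma~\cite{IPZ}, ETH implies that 3-SAT with $v$ variables and $m$ clauses cannot be solved in time $2^{o(v+m)}$.

\section{NP-hardness of \Another{} on a binary alphabet}\label{sec:hard}

Let $\phi=C_1\land\dots\land C_m$ be a formula on variables $x_1,\dots,x_v$, with one to three literals per clause. We assume that no literal occurs in all clauses, since otherwise $\phi$ is satisfiable.

Let $B=0101\cdots$ be the infinite alternating string, let $\ell=3v$, and let $Z=B[1,\ell]$. For $D\subseteq[\ell]$, let $Z_D$ be the string obtained from $Z$ by doubling the character at each position in $D$. It has $\ell$ runs, and its $p$-th run has length two if $p\in D$ and length one otherwise.

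Assign position $3j-2$ to the literal $x_j$ and position $3j-1$ to $\bar x_j$. Two literals have consecutive positions exactly when they are complementary. Let $D_i$ be the set of positions of the literals of $C_i$. Our instance is
\[
\mS(\phi)=\{Z_{D_1},\dots,Z_{D_m}\},\qquad \mZ(\phi)=\{Z\}.
\]

For example, $\phi=(x_1\lor x_2)\land(\bar x_1\lor\bar x_2)$ gives $Z=010101$ and the input strings $00101101$ and $01101001$. The string $00100$ is common but is not a subsequence of $Z$. It corresponds to setting $x_1$ true and $x_2$ false.

For a binary string $X$, let $\delta_1<\dots<\delta_{|X|}$ be the positions of its leftmost embedding in $B$, and let $\delta_0=0$. Each difference $\delta_t-\delta_{t-1}$ is $1$ or $2$. For $t\ge2$, it is $2$ exactly when $X[t]=X[t-1]$. Also, $X\preceq Z$ if and only if $\delta_{|X|}\le\ell$. Define
\[
\Rep(X)=\{\delta_{t-1} : \delta_t=\delta_{t-1}+2\}.
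\]
If $p\in\Rep(X)$, the embedding skips $p+1$. Hence $\Rep(X)$ contains no two consecutive integers.

\begin{lemma}\label{lem:hit}
If $X\preceq Z_D$ and $X\not\preceq Z$, then $\Rep(X)\cap D\ne\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $X\preceq Z_D$ and $\Rep(X)\cap D=\emptyset$. We show by induction that the leftmost embedding of $X$ in $Z_D$ maps $X[t]$ to the first character of run number $\delta_t$.

This is clear for $t=1$. For $t\ge2$, if $X[t]\ne X[t-1]$, the embedding moves to the start of the next run, and $\delta_t=\delta_{t-1}+1$. If $X[t]=X[t-1]$, then $\delta_{t-1}\in\Rep(X)$, so run $\delta_{t-1}$ has length one. The embedding therefore moves to the start of run $\delta_{t-1}+2=\delta_t$.

As $Z_D$ has $\ell$ runs, we get $\delta_{|X|}\le\ell$, that is, $X\preceq Z$.
\end{proof}

For a set $J\subseteq[\ell-1]$ without two consecutive integers, let $X_J$ be obtained from $B[1,\ell+1]$ by deleting position $p+1$ for every $p\in J$.

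\begin{lemma}\label{lem:build}
We have $X_J\not\preceq Z$. If $J\cap D\neq\emptyset$, then $X_J\preceq Z_D$.
\end{lemma}
\begin{proof}
No two deleted positions are adjacent, so the leftmost embedding of $X_J$ in $B$ uses exactly the undeleted positions. The last of these is $\ell+1$, and thus $X_J\not\preceq Z$. For $p\in J\cap D$ we have
\[
X_J\preceq B[1,p]\,B[p+2,\ell+1]=B[1,p]\,B[p,\ell-1]\preceq Z_{\{p\}}\preceq Z_D.\qedhere
\]
\end{proof}

We can now check that the instance is valid and encodes $\phi$.

\begin{lemma}\label{lem:sat}
The string $Z$ is an MCS of $\mS(\phi)$. There is another MCS if and only if $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
Clearly $Z$ is common. Let $X$ be an insertion of $Z$. It has at most one pair of equal adjacent characters, so $\Rep(X)$ has at most one positive element. If $X$ were common, this element would lie in every $D_i$ by Lemma~\ref{lem:hit}, and some literal would occur in all clauses. Hence $Z$ is an MCS, and another MCS exists if and only if some common string is not a subsequence of $Z$.

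Let $X$ be such a string. Make true each literal whose position is in $\Rep(X)$. This is consistent because $\Rep(X)$ has no two consecutive elements, and it satisfies every clause by Lemma~\ref{lem:hit}.

Conversely, let $J$ be the set of positions of the true literals in a satisfying assignment. By Lemma~\ref{lem:build}, $X_J$ is common and $X_J\not\preceq Z$.
\end{proof}

The instance has $k\le m$ and $n\le3v+3$, so Lemma~\ref{lem:sat} proves Theorem~\ref{thm:hard}.

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
Suppose an algorithm runs in time $g(M)\|\mS\|^c$. Run it on $\mS(\phi)$ for $g(1)\|\mS(\phi)\|^c$ steps. The formula is unsatisfiable if and only if the algorithm halts within this time with the single output $Z$. A solution to \Index{} would give such an algorithm.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Given a formula with $v$ variables, put $r=3v+6$. Add a new variable $y_0$ with the clause $(y_0)$, and new variables $y_1,\dots,y_r$ with the clauses $(y_j\lor\bar y_j)$. Apply the reduction to the enlarged formula, so that $\ell=3(v+r+1)$ and $n\le\ell+3=4r$. If the formula is unsatisfiable, $Z$ is the only MCS.

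Otherwise, let $J$ encode a satisfying assignment and let $W$ be an MCS containing $X_J$. If $p$ is the position of $y_0$, then $W\preceq Z_{\{p\}}\preceq B[1,\ell+2]$. Compose an embedding of $X_J$ in $W$ with the leftmost embedding of $W$ in $B$. This gives positions $\delta'_t\le\ell+2$, which we compare with the leftmost positions $\delta_t$ of $X_J$. Put $\delta'_0=0$.

We have $\delta'_t\equiv\delta_t\pmod 2$, and each step $\delta_t-\delta_{t-1}$ is the least positive integer of its parity. So $\delta'_t-\delta_t$ is even, nonnegative and nondecreasing in $t$. Its last value is at most $(\ell+2)-(\ell+1)=1$, and hence it is always zero. The leftmost embedding of $W$ thus uses every position used by $X_J$, which gives $\Rep(W)\cap[\ell]\subseteq J$.

By Lemma~\ref{lem:hit}, $\Rep(W)$ contains the position of $y_j$ or of $\bar y_j$ for each $j\in[r]$. Therefore $W$ determines the values of $y_1,\dots,y_r$ in $J$. These values can be chosen freely, so there are at least $2^r\ge2^{n/4}$ MCSs besides $Z$.
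\end{proof}

\section{Positive results for few strings}\label{sec:fpt}

Fix an instance $(\mS,\mZ)$ with $n\ge1$. Call a string \emph{fresh} if it is common and is not a subsequence of any member of $\mZ$. A new MCS exists if and only if a fresh string exists, and every MCS containing a fresh string is new. It therefore suffices to find a fresh string.

We build one from left to right, keeping a small set of candidate prefixes. The unknown remainder $Q$ affects a prefix only through the tuple $\rho(Q)$, but this tuple has up to $(n+1)^k$ values. We avoid trying them in two steps. First, we show that a small set of tuples, called \emph{anchors}, suffices to certify that the prefix fits. Second, we show that a small subset of the candidates serves all values of $\rho(Q)$ at once.

Let $\mP$ be the set of prefixes of members of $\mZ$, and let $H=\lceil\log(n+1)\rceil$. We may assume that $k$, $n$, $|\Sigma|$ and $|\mP|$ are at most $N$. Call a quantity \emph{small} if it is bounded by $2^{O(k\log k)}N^{O(1)}$. We use the inequality
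\begin{equation}\label{eq:log}
y^k\le k^k\exp(y)\qquad(y\ge0),
\end{equation}
which shows, for example, that $(H+1)^k$ is small.

\subsection{Witnesses and anchors}

A string $P$ is a \emph{witness for} $b\in\mathbb N^k$ if $P$ fits $b$ and no $W\in\mP$ with $P\preceq W$ fits $b$. Every supersequence of a witness for $b$ that fits $b$ is again a witness for $b$.

\begin{observation}\label{obs:wit}
Let $PQ$ be common.
\begin{enumerate}
\item[(a)] If $PQ$ is not fresh, then some $W\in\mP$ with $P\preceq W$ fits $\rho(Q)$. Equivalently, if $P$ is a witness for $\rho(Q)$, then $PQ$ is fresh.
\item[(b)] If $PQ$ is fresh and $P$ is not a witness for $\rho(Q)$, then $WQ$ is fresh for some $W\in\mP$ with $P\preceq W$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), write a member of $\mZ$ that contains $PQ$ as $WV$, with $P\preceq W$ and $Q\preceq V$. Then $WQ$ is common, so $W$ fits $\rho(Q)$. For (b), take $W\in\mP$ that contains $P$ and fits $\rho(Q)$. Then $WQ$ is common and contains the fresh string $PQ$.
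\end{proof}

The set $\mA$ of \emph{anchors} consists of the following tuples $a\in\mathbb N^k$.
\begin{itemize}
\item \emph{First type.} For $W\in\mP$ and $x\in\Sigma$, all finite tuples with $a_i\in\{\lambda_i(W),\lambda_i(Wx)\}$ for every $i$.
\item \emph{Second type.} For $W\in\mP$ and $e\in\{0,\dots,H\}^k$, the tuple with $a_i=2^{e_i}\lfloor\lambda_i(W)/2^{e_i}\rfloor$.
\end{itemize}
There are at most $2^kN^2+(H+1)^kN$ anchors, which is small. Every anchor satisfies $a_i\le|S_i|$. A string is \emph{anchored for $b$} if it fits some anchor $a\le b$.

\begin{lemma}\label{lem:anchor}
Let $x\in\Sigma$. If $PxQ$ is fresh and $PQ$ is not, then $Px$ fits an anchor $a\le\rho(Q)$ of the first type.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:wit}(a), some $W\in\mP$ with $P\preceq W$ fits $\rho(Q)$. Put $a_i=\max\{\lambda_i(W),\lambda_i(Px)\}$. Then $Px$ fits $a$, and $a\le\rho(Q)$. Whenever $a_i\ne\lambda_i(W)$, we have $\lambda_i(P)\le\lambda_i(W)<\lambda_i(Px)$, and Observation~\ref{obs:gap} gives $a_i=\lambda_i(Px)=\lambda_i(Wx)$.
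\end{proof}

A string is \emph{saturated for $b$} if it is anchored for $b$ and none of its insertions is anchored for $b$. We can saturate a string without knowing $b$.

\begin{lemma}\label{lem:satur}
Given a common string $P$, we can compute in small time a set $\mE(P)$ of at most $1+n|\mA|$ common supersequences of $P$ with the following property. For every $b$ for which $P$ is anchored, some member of $\mE(P)$ is saturated for $b$.
\end{lemma}
\begin{proof}
Let $\mE_0=\{P\}$. To form $\mE_{j+1}$, choose for each anchor $a$ one insertion of a member of $\mE_j$ that fits $a$, if there is any. Members of $\mE_j$ are common and have length $|P|+j$, so $\mE_j=\emptyset$ for $j>n$. Let $\mE(P)=\bigcup_j\mE_j$.

Given $b$, take the largest $j$ such that some $P^*\in\mE_j$ is anchored for $b$. If an insertion of $P^*$ fitted an anchor $a\le b$, then $\mE_{j+1}$ would contain a string that fits $a$. This contradicts the choice of $j$.
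\end{proof}

\subsection{Shrinking a set of candidates}

This subsection proves the main lemma of the algorithm.

\begin{lemma}\label{lem:shrink}
There is a small quantity $K$ for which the following holds. Given an anchor $a$ and a set $\mR$ of $m$ strings that fit $a$, we can compute in time $(Km)^{O(1)}$ a subset $\operatorname{Shrink}(a,\mR)\subseteq\mR$ of size at most $Km^{3/4}$ with this property. For every $b\in\{0,\dots,n\}^k$ with $a\le b$, if $\mR$ contains a witness for $b$ that is saturated for $b$, then $\operatorname{Shrink}(a,\mR)$ contains a witness for $b$.
\end{lemma}

Fix $a$ and $\mR$. We may assume $m\ge2$. We split $\mR$ into groups with a common suffix, and give each group a coarse partition of the possible tuples $b$ into cells. One string per group and cell then serves every $b$, apart from some exceptional strings, which we show to be rare.

\paragraph{Groups.}
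Let $\mR[w]$ be the set of members of $\mR$ that end with $w$. Call $w$ \emph{popular} if $|\mR[w]|>\sqrt m$. The empty string is popular, and so is every suffix of a popular string. There are at most $\sqrt m$ popular strings of each length, hence at most $(n+1)\sqrt m$ in total.

A \emph{root} is a string $u=xw$ with $x\in\Sigma$ such that $w$ is popular, $u$ is not, and $\mR[u]\ne\emptyset$. Its \emph{group} is $\mR[u]$. No root is a suffix of another, and each member of $\mR$ that is not popular lies in exactly one group. There are at most $|\Sigma|(n+1)\sqrt m$ groups, each of size at most $\sqrt m$.

\paragraph{Thresholds.}
For $w$ with $\mR[w]\neq\emptyset$, let $\alpha_i(w)$ be the largest $p\le a_i$ with $w\preceq S_i[p+1,a_i]$. For $x\in\Sigma$, let $\theta_i(x,w)$ be the position at which the leftmost embedding of $xw$ in $S_i$ after position $\alpha_i(w)$ ends, or $\infty$ if there is no such embedding. The next observation says that when an insertion pushes a string past $a_i$, its new end position does not depend on the part before the insertion.

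\begin{observation}\label{obs:ins}
If $Yw\in\mR$ and $x\in\Sigma$, then for each $i$, either $\lambda_i(Yxw)\le a_i$ or $\lambda_i(Yxw)=\theta_i(x,w)$.
\end{observation}
\begin{proof}
Since $Yw$ fits $a$, we have $\lambda_i(Y)\le\alpha_i(w)$. If also $\lambda_i(Yx)\le\alpha_i(w)$, then $\lambda_i(Yxw)\le a_i$. Otherwise, Observation~\ref{obs:gap} gives $\lambda_i(Yx)=\nx_i(\alpha_i(w),x)$, and so $\lambda_i(Yxw)=\theta_i(x,w)$.
\end{proof}

For each popular $w$, fix a character $\eta(w)$ that maximizes $|\mR[\eta(w)w]|$. Call $xw$ \emph{light} if $x\ne\eta(w)$. In that case $|\mR[xw]|\le|\mR[w]|/2$, so a root has at most $\log m$ light suffixes. For a root $u$, define
\[
\Theta_i(u)=\{a_i\}\cup\bigl\{\theta_i(x,w),\ \theta_i(\eta(w),w)\;:\;xw\text{ is a light suffix of }u\bigr\}.
\]
Then $|\Theta_i(u)|\le 1+2\log m\le3\log m$.

\begin{observation}\label{obs:light}
Let $u\ne u'$ be roots with longest common suffix $w$, where $u$ ends with $xw$ and $u'$ ends with $x'w$. Then $\Theta_i(u)\cup\Theta_i(u')$ contains both $\theta_i(x,w)$ and $\theta_i(x',w)$.
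\end{observation}
\begin{proof}
If $xw$ and $x'w$ are both light, each root supplies its own value. Otherwise one of $x,x'$ equals $\eta(w)$, and the root with the light suffix supplies both values.
\end{proof}

\paragraph{Cells.}
A \emph{dyadic interval} is a set $\{j2^d,\dots,(j+1)2^d-1\}\subseteq\{0,\dots,2^H-1\}$. For a root $u$ and a coordinate $i$, call a dyadic interval \emph{clean} if it is a singleton or is disjoint from $\Theta_i(u)$. The maximal clean intervals partition $\{0,\dots,2^H-1\}$.

The whole range is not clean, since it contains $a_i$. So each maximal clean interval is a half of an interval that is not clean, and there are at most $H|\Theta_i(u)|$ of the latter. Thus the partition has at most $6H\log m$ parts.

A \emph{cell of $u$} is a product $\kappa_1\times\dots\times\kappa_k$, where $\kappa_i$ is a maximal clean interval for coordinate $i$. Its \emph{top} is $(\max\kappa_1,\dots,\max\kappa_k)$. By~\eqref{eq:log} with $y=(\ln m)/4$, the number of cells of $u$ is at most
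\begin{equation}\label{eq:cells}
(6H\log m)^k\le(36Hk)^k\,m^{1/4}.
\end{equation}

\paragraph{Exceptional strings.}
A \emph{test} is a pair $(W,e)$ with $W\in\mP$ and $e\in\{0,\dots,H\}^k$. Given a test, let $I_i$ be the dyadic interval of length $2^{e_i}$ that contains $\lambda_i(W)$, and let $\beta_i=\min I_i$. Note that $\beta$ is an anchor of the second type. A string $P$ in a group $\mR[u]$ is \emph{exceptional} for the test if
\begin{enumerate}
\item[(E1)] $P\preceq W$;
\item[(E2)] for every $i$ with $e_i>0$, we have $a_i<\beta_i$ and $I_i\cap\Theta_i(u)=\emptyset$;
\item[(E3)] no insertion of $P$ fits $\beta$.
\end{enumerate}

\begin{lemma}\label{lem:exc}
All strings that are exceptional for a given test belong to the same group.
\end{lemma}
\begin{proof}
Suppose that $P\in\mR[u]$ and $P'\in\mR[u']$ are exceptional for $(W,e)$, with $u\ne u'$. Let $w$ be the longest common suffix of $u$ and $u'$. Write $P=Yxw$ and $P'=Y'x'w$, where $x\ne x'$ are characters.

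Write $W=W_1W_2$, where $W_2$ is the shortest suffix of $W$ that contains $w$. By (E1), both $Yx$ and $Y'x'$ are subsequences of $W_1$. By symmetry, we may assume that the last $x'$ in $W_1$ comes after the last $x$. Then $Yxx'\preceq W_1$. So the insertion $P^+=Yxx'w$ of $P$ satisfies $P^+\preceq W$, and $\lambda(P^+)\le\lambda(W)$.

We claim that $P^+$ fits $\beta$, which contradicts (E3). If $e_i=0$, then $\lambda_i(P^+)\le\lambda_i(W)=\beta_i$. Let $e_i>0$. By Observation~\ref{obs:ins}, either $\lambda_i(P^+)\le a_i<\beta_i$, or $\lambda_i(P^+)=\theta_i(x',w)$. In the latter case, Observation~\ref{obs:light} and (E2) for $P$ and $P'$ give $\lambda_i(P^+)\notin I_i$. Since $\lambda_i(P^+)\le\lambda_i(W)\in I_i$, it follows that $\lambda_i(P^+)<\beta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
We put into $\operatorname{Shrink}(a,\mR)$:
\begin{enumerate}
\item every popular member of $\mR$;
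\item every string that is exceptional for some test;
\item for each root $u$ and each cell of $u$, one member of $\mR[u]$ that is a witness for the top of the cell, if there is any.
\end{enumerate}
By Lemma~\ref{lem:exc} and~\eqref{eq:cells}, the number of strings kept is at most
\[
(n+1)\sqrt m+N(H+1)^k\sqrt m+|\Sigma|(n+1)(36Hk)^k\,m^{3/4}\le Km^{3/4}
\]
for a small $K$. We find them by going through all tests and all cells, using only subsequence checks. This takes time $(Km)^{O(1)}$.

Let $a\le b$, and let $P\in\mR$ be a witness for $b$ that is saturated for $b$. If $P$ is popular, it is kept. Otherwise $P\in\mR[u]$ for a root $u$. Let $\kappa_1\times\dots\times\kappa_k$ be the cell of $u$ that contains $b$, and let $\bar b\ge b$ be its top.

Suppose first that $P$ is a witness for $\bar b$. Then rule 3 keeps some witness $P'$ for $\bar b$. This string fits $a$, and hence fits $b$. A member of $\mP$ that contains $P'$ cannot fit $b$, because it would fit $\bar b$. So $P'$ is a witness for $b$.

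Suppose now that $P$ is not a witness for $\bar b$. Then some $W\in\mP$ with $P\preceq W$ fits $\bar b$. We define a test $(W,e)$. If $\lambda_i(W)\in\kappa_i$, choose $e_i$ so that $I_i=\kappa_i$. Otherwise $\lambda_i(W)<\min\kappa_i$, and we put $e_i=0$. In both cases $\beta_i\le\min\kappa_i\le b_i$.

Condition (E1) holds by the choice of $W$. Condition (E3) holds because $\beta\le b$ is an anchor and $P$ is saturated for $b$. For (E2), let $e_i>0$. Then $I_i=\kappa_i$ is clean and not a singleton, so it is disjoint from $\Theta_i(u)$. In particular $a_i\notin I_i$, and as $a_i\le b_i\in I_i$, we get $a_i<\beta_i$. Hence $P$ is exceptional, and rule 2 keeps it.
\end{proof}

\subsection{\Enum{} parameterized by the number of strings}

The algorithm starts with $\mC_0=\{\varepsilon\}$ and performs the following steps for $t=0,1,\dots,n$.
\begin{enumerate}
\item If $\mC_t$ contains a fresh string, return it.
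\item Let $\mathcal D_t$ be the union of the sets $\mE(Px)$, over all $P\in\mC_t$ and $x\in\Sigma$ such that $Px$ is common.
\item Let
\[
\mC_{t+1}=\{W\in\mP:|W|\ge t+1\}\ \cup\ \bigcup_{a\in\mA}\operatorname{Shrink}\bigl(a,\{P\in\mathcal D_t:P\text{ fits }a\}\bigr).
\]
\end{enumerate}
If no round returns a string, it reports that no fresh string exists.

\begin{lemma}\label{lem:correct}
If a fresh string exists, the algorithm returns one.
\end{lemma}
\begin{proof}
By induction, every member of $\mC_t$ is common and has length at least $t$. We show that, whenever round $t$ is reached, $\mC_t$ contains a prefix of a fresh string. This suffices, because for $t=n$ such a prefix is the whole fresh string.

The claim holds for $t=0$. Let $P\in\mC_t$ be a prefix of a fresh string, and suppose that round $t$ does not return. Then $P$ is not fresh. Choose a shortest fresh string with prefix $P$, write it as $PxQ$ with $x\in\Sigma$, and let $b=\rho(Q)$. The string $PQ$ is shorter, so it is not fresh. By Lemma~\ref{lem:anchor}, $Px$ is anchored for $b$.

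If $Px$ is not a witness for $b$, Observation~\ref{obs:wit}(b) gives $W\in\mP$ such that $WQ$ is fresh and $|W|\ge|Px|\ge t+1$. This $W$ belongs to $\mC_{t+1}$.

If $Px$ is a witness for $b$, Lemma~\ref{lem:satur} gives $P^*\in\mE(Px)\subseteq\mathcal D_t$ that is saturated for $b$. It fits some anchor $a\le b$, and it is a witness for $b$ because it contains $Px$. By Lemma~\ref{lem:shrink}, $\mC_{t+1}$ contains a witness $P'$ for $b$. By Observation~\ref{obs:wit}(a), $P'Q$ is fresh.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We have $|\mathcal D_t|\le|\Sigma|(1+n|\mA|)\,|\mC_t|$ and $|\mC_{t+1}|\le N+|\mA|K|\mathcal D_t|^{3/4}$. So there is a small $K_0\ge1$, independent of $t$, with
\[
|\mC_{t+1}|\le K_0\max\{1,|\mC_t|\}^{3/4}.
\]
By induction, $|\mC_t|\le K_0^4$ for all $t$. Every round therefore takes small time. Lemma~\ref{lem:correct} gives correctness, and a returned string is extended to a new MCS in polynomial time.

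Now let $\mZ=\{Z_1,\dots,Z_z\}$ with $z$ fixed. We simplify steps 2 and 3. Let $\mathcal D_t$ consist of just the common strings $Px$. For each anchor $a$ of the first type and each tuple $(W_1,\dots,W_z)$, where $W_j$ is a prefix of $Z_j$, keep one member of $\mathcal D_t$ that fits $a$ and is a subsequence of no $W_j$, if there is any. The set $\mC_{t+1}$ consists of the kept strings and, as before, the members of $\mP$ of length at least $t+1$.

Only the last paragraph of the proof of Lemma~\ref{lem:correct} changes. There $Px$ is a witness for $b$, and it fits an anchor $a\le b$ of the first type. Let $W_j$ be the longest prefix of $Z_j$ that fits $b$. Then $Px$ qualifies for $a$ and $(W_1,\dots,W_z)$, and every string that qualifies is a witness for $b$.

Now $|\mC_t|\le2^kN^{z+O(1)}$. Scanning $\mathcal D_t$ once for each anchor and tuple takes time $4^kN^{2z+O(1)}$.
\end{proof}

Corollary~\ref{cor:inc} follows by starting from $\mZ=\emptyset$ and repeatedly adding a new MCS. After $j$ outputs, the instance has size $O(\|\mS\|+k+j(n+1))$. Stopping after $z+1$ outputs solves \Assess{} in time $2^{O(k\log k)}(\|\mS\|+z)^{O(1)}$.

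\subsection{\Count{} and \Index{} for a constant number of strings}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We define a directed graph. Its nodes are the pairs $(p,q)$ of tuples with $0\le p_i\le q_i\le|S_i|$ for all $i$, such that no character occurs in all the substrings $S_i[p_i+1,q_i]$. There is an edge labeled $c$ from $(p,q)$ to $(p',q')$ if, for every $i$, we have $p'_i=\nx_i(p_i,c)$ and $q_i+1$ is the last position of $c$ in $S_i[1,q'_i]$. A node is \emph{initial} if $p=\lambda(\varepsilon)$, and \emph{final} if $q=\rho(\varepsilon)$.

The graph is acyclic, since $p$ increases along edges. An edge is determined by $p$, $c$ and $q'$, so there are at most $|\Sigma|(n+1)^{2k}$ edges. The graph can be built in the stated time.

Consider a path with label $X$ from an initial node to a final node. Following the first components forward and the second components backward, we see that its node after $t$ edges must be
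\[
\bigl(\lambda(X[1,t]),\ \rho(X[t+1,|X|])\bigr).
\]
So each string labels at most one such path. These pairs are all nodes exactly when $X$ is common and no character can be inserted after any prefix of $X$, that is, when $X$ is an MCS. Thus the paths from initial to final nodes correspond bijectively to the MCSs.

We count these paths by dynamic programming. After deleting the nodes that lie on none of them, depth-first search lists the MCSs with delay $O(n)$. To test membership of $X$, we check the pairs displayed above.
\end{proof}

\section{Hardness for parameterized cases}

We prove Theorem~\ref{thm:w1}. We reduce from the problem of deciding whether $S_1,\dots,S_k$ have a common subsequence of length $L$, where $1\le L\le n$. This problem is W[1]-hard with parameter $k$~\cite{BDFW}.

For $q\ge1$, use the characters $(c,j,s)\in\Sigma\times[L]\times[q]$, and call $j$ the \emph{layer} of the character. Let $T$ list all characters once, in nondecreasing order of layer. Let $T'$ be $T$ with each layer reversed. Let $S'_i$ be obtained from $S_i$ by replacing each character $c$ with a block that lists all $(c,j,s)$ in nonincreasing order of layer. Put $\mS_q=\{T,T',S'_1,\dots,S'_k\}$.

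The common subsequences of $T$ and $T'$ are the strings with strictly increasing layers. An embedding of such a string in $S'_i$ uses at most one character from each block. Hence the common subsequences of $\mS_q$ are exactly the strings
\[
(c_1,j_1,s_1)\cdots(c_r,j_r,s_r)\quad\text{with } j_1<\dots<j_r\text{ and } c_1\cdots c_r\preceq S_i\text{ for all }i.
\]
In particular, $\mS_q$ has an MCS of length $L$ if and only if the given instance is positive.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
(a) Whether a string as above is maximal does not depend on $s_1,\dots,s_r$ or on $q$. So $\mS_q$ has $\sum_{r=0}^L\mu_rq^r$ MCSs, where $\mu_r$ is the number of MCSs of $\mS_1$ of length $r$. From the counts for $q=1,\dots,L+1$ we recover $\mu_L$ by interpolation.

(b) Take $q=1$, and let $Y$ consist of $L-1$ copies of the reversal of $T$. A common subsequence of $\mS_1$ is a subsequence of $Y$ if and only if its length is less than $L$, since each copy can supply any one of its characters but no two.

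Let $\tau=|\mS_1|\le k+2$. We may assume $\tau\ge2$ by taking $L\ge 2$ and $|\Sigma|\ge2$, so that $T\ne T'$. Form a database from $\mS_1$ and the strings $Y\#_1,\dots,Y\#_\tau$, where the $\#_j$ are new characters, and set the threshold to $\tau$. No frequent string contains a $\#_j$. So a string is frequent if and only if it is a subsequence of $Y$ or a common subsequence of $\mS_1$.

Hence $Y$ is the only maximal frequent subsequence if and only if the given instance is negative. An algorithm as in (b) would decide this in FPT time: run it for as long as its time bound allows for the single output $Y$.
\end{proof}

\section{Conclusion}

We showed that recognizing a complete list of maximal common subsequences is already hard for two letters and one listed solution. On the other hand, the problem is fixed-parameter tractable in the number of strings, and enumeration takes incremental FPT time. Counting and indexing take polynomial time for each fixed number of strings. Together, these results settle the entries marked as open in Table~1 of~\cite{BCKKP}.

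Two questions remain. For lists of unbounded length, we do not know whether the factor $2^{O(k\log k)}$ in Theorem~\ref{thm:fpt} can be lowered to $2^{O(k)}$, which would match Theorem~\ref{thm:hard}. Also, our enumeration algorithm stores its earlier outputs and slows down as they accumulate. We do not know whether delay $f(k)\|\mS\|^{O(1)}$ is possible.

\begin{thebibliography}{99}

\bibitem{Blin}
G.~Blin, L.~Bulteau, M.~Jiang, P.~J. Tejada, and S.~Vialette.
Hardness of longest common subsequence for sequences with bounded run-lengths.
In \emph{Proc.\ CPM}, 2012.

\bibitem{BDFW}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and H.~T. Wareham.
The parameterized complexity of sequence alignment and consensus.
\emph{Theoret.\ Comput.\ Sci.}, 147:31--54, 1995.

\bibitem{BCKKP}
G.~Buzzega, A.~Conte, Y.~Kobayashi, K.~Kurita, and G.~Punzi.
The complexity of maximal common subsequence enumeration.
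\emph{Proc.\ ACM Manag.\ Data}, 3(2) (PODS), Article 115, 2025. arXiv:2504.04757.

\bibitem{CGPU22}
A.~Conte, R.~Grossi, G.~Punzi, and T.~Uno.
Enumeration of maximal common subsequences between two strings.
\emph{Algorithmica}, 84:757--783, 2022.

\bibitem{CGPU23}
A.~Conte, R.~Grossi, G.~Punzi, and T.~Uno.
A compact DAG for storing and searching maximal common subsequences.
In \emph{Proc.\ ISAAC}, LIPIcs 283, 21:1--21:15, 2023.

\bibitem{FLPS}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
Efficient computation of representative families with applications in parameterized and exact algorithms.
\emph{J.\ ACM}, 63(4), 2016.

\bibitem{FK}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{J.\ Algorithms}, 21(3):618--628, 1996.

\bibitem{HS}
M.~Hirota and Y.~Sakai.
Efficient algorithms for enumerating maximal common subsequences of two strings.
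arXiv:2307.10552, 2023.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J.\ Comput.\ System Sci.}, 63(4):512--530, 2001.

\bibitem{KKW}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{Monien}
B.~Monien.
How to find long paths efficiently.
\emph{Ann.\ Discrete Math.}, 25:239--254, 1985.

\bibitem{Sakai}
Y.~Sakai.
Maximal common subsequence algorithms.
\emph{Theoret.\ Comput.\ Sci.}, 793:132--139, 2019.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J.\ Comput.\ System Sci.}, 26(3):362--391, 1983.

\end{thebibliography}
\end{document}
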